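\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\bn}{\mathbf n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\vep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}

\begin{document}

\title{Trap-independent uniqueness and efficient computation of ground
states of dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ground states of the three-dimensional dipolar Gross-Pitaevskii equation are
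studied in general traps, which may have any number of wells and arbitrarily
high barriers. Bao, Cai and Wang proved existence and uniqueness when the
contact and dipolar strengths satisfy $-\beta/2\le\lambda\le\beta$. We prove a
strong convexity inequality that remains valid on the boundary of this regime
and depends on the trap only through an energy bound and a radius. It extends
existence and uniqueness, for the metastable ground state, to an explicit
region beyond the boundary, whose width is optimal up to a constant at weak
coupling. We then give a numerical method that converges globally and linearly
at a rate involving no spectral gap. Accuracy $\vep$ is reached with
$O(\sqrt\kappa\log(\Lambda/\vep))$ evaluations of the dipolar potential, each
followed by $O(\log^2\Lambda)$ local linear elliptic solves. Here $\Lambda$
measures the size of the data, and inside the stable regime $\kappa$ depends
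only on $\lambda/\beta$. For finite differences this gives an almost linear
operation count. The results are theoretical, and no computations are reported.
\end{abstract}

\section{Introduction}

Bose-Einstein condensates (BECs) of atoms with a large dipole moment have been
available since the condensation of ${}^{52}$Cr \cite{Gri}. The force between
two dipoles has long range, and its sign depends on direction. The properties of
a dipolar BEC are therefore sensitive to the shape of the trap. In a double
well, for instance, the dipolar force can break the symmetry of the ground state
\cite{Xio}.

In dimensionless variables, the mean-field model is the Gross-Pitaevskii
equation (GPE)
\begin{equation}
i\partial_t\psi=\Big[-\frac12\nabla^2+V+\beta|\psi|^2
+\lambda\,U_{\rm dip}*|\psi|^2\Big]\psi,\qquad
U_{\rm dip}(\bx)=\frac3{4\pi}\,\frac{1-3(\bx\cdot\bn)^2/|\bx|^2}{|\bx|^3},
\end{equation}
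where $\bx\in\R^3$, $V\ge0$ is the trap, the unit vector $\bn$ is the dipole
axis, and $\beta,\lambda\in\R$. Write $W\rho=\beta\rho+\lambda U_{\rm dip}*\rho$
and $H=-\frac12\nabla^2+V$. The energy is
\begin{equation}
E(\phi)=a(\phi)+\frac12\ip{W|\phi|^2}{|\phi|^2},\qquad
a(\phi)=\int\Big[\frac12|\nabla\phi|^2+V|\phi|^2\Big]d\bx .
\end{equation}
A ground state minimizes $E$ under the constraint $\int|\phi|^2=1$. A stationary
state is a normalized solution of
\begin{equation}\label{stat}
(H+W|\phi|^2)\phi=\mu\phi .
\end{equation}

Bao, Cai and Wang \cite{BCW} rewrote the GPE as a Gross-Pitaevskii-Poisson
system. For confining $V$ they proved that a ground state exists, and is unique
up to a phase, in the \emph{stable regime}
\begin{equation}\label{cone}
\beta\ge0,\qquad -\beta/2\le\lambda\le\beta ,
\end{equation}
and that $E$ is unbounded below otherwise; see also \cite{CH,Tri}. Outside
(\ref{cone}), Bellazzini and Jeanjean \cite{BJ} obtained local minimizers, or
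metastable ground states, in weak harmonic traps.

For computation, \cite{BCW} proposed a backward Euler normalized gradient flow,
in which a step consists of a Poisson solve and a local linear elliptic solve.
The dipolar potential can now be evaluated quickly and with spectral accuracy
\cite{JGB,VGF}, and such solvers have been combined with gradient flows
\cite{BTZ} and preconditioned conjugate gradients \cite{TWZZ}. The convergence
theory of the nonlinear iteration mostly concerns local interactions. There,
global convergence to the ground state is known for Sobolev gradient flows
\cite{HP}, Newton-bisection \cite{HY} and splitting methods \cite{LZZ}. Linear
rates near the ground state are proved in \cite{CLLZ,Hen,LZZ}. Convex
formulations in the density are used in \cite{BR,LR}.

Two difficulties remain when the trap has several wells. (i) On the boundary of
(\ref{cone}) the interaction energy is not strongly convex in the density, and
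the convexity supplied by the kinetic energy is as weak as the tunnelling
between the wells. A perturbation argument based on it extends uniqueness only to
a region that shrinks to nothing as the barriers grow. (ii) The rates quoted
above are local and depend on spectral gaps, which tunnelling can make
arbitrarily small. In addition, $U_{\rm dip}$ changes sign, so the comparison
principle of the local equation is lost. We know of no global complexity bound
for dipolar ground states that is uniform in the trap.

This paper resolves both difficulties. Put
\begin{equation}
\beta_-=\min\{\beta-\lambda,\beta+2\lambda\},\qquad
\beta_+=\max\{\beta-\lambda,\beta+2\lambda\},
\end{equation}
so that (\ref{cone}) reads $\beta_-\ge0$. Let $A$ bound the energy of one trial
state and let $R$ be the radius of the trap, as defined in (\ref{ass}).
Theorem \ref{thm1} gives existence and uniqueness whenever
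\begin{equation}\label{region}
\beta_->-\frac{3c_*|\lambda|}{AR(R+\beta_+)},
\end{equation}
where $c_*>0$ is an absolute constant. The extension is a dipolar effect: it
vanishes for $\lambda=0$, and Proposition \ref{sharp} shows that it must. The key
step is an uncertainty principle (Lemma \ref{key}). It says that a transfer of
mass which costs little kinetic energy cannot be concentrated on the Fourier
directions where the interaction is weakest. The same estimate yields the
complexity bound of Theorem \ref{thm3} on and beyond the boundary of
(\ref{cone}). In the interior, the trap and the size of $\beta$ enter that bound
only through logarithms.

Section 2 contains the analytical results. Section 3 reduces the dipolar problem
to a linearly convergent sequence of local problems, and section 4 solves these.
The total cost is estimated in section 5, and section 6 concludes. We write
$\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2$, and
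$\|\cdot\|_p$ for the norm of $L^p$. The letter $C$ denotes absolute constants,
and $B_R=\{|\bx|<R\}$.

\section{Analytical results for ground states}

Let $\Omega$ be $\R^3$ or a bounded connected open set, and extend functions on
$\Omega$ by zero. Let $V\ge0$ be locally bounded, with $V\to\infty$ at infinity
if $\Omega=\R^3$. Set
\[
X=\{\phi\in H^1_0(\Omega):a(\phi)<\infty\},\qquad
S=\{\phi\in X:\|\phi\|=1\},\qquad \cD=\{\rho\ge0:\sqrt\rho\in S\},
\]
and for $\rho\in\cD$ let $F(\rho)=a(\sqrt\rho)$ and $\cE(\rho)=E(\sqrt\rho)$.

As in \cite{BCW}, $W\rho=(\beta-\lambda)\rho-3\lambda\partial_{\bn\bn}\varphi$,
where $-\nabla^2\varphi=\rho$ in $\R^3$. Hence $W$ is the Fourier multiplier with
symbol $\beta-\lambda+3\lambda(\bn\cdot\xi)^2/|\xi|^2$. Put
$g=\beta_+-\beta_-=3|\lambda|$. Let ${\bf e}=\bn$ if $\lambda\ge0$, and let
${\bf e}$ be a unit vector orthogonal to $\bn$ otherwise. If $\cR$ is the
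multiplier with symbol $|{\bf e}\cdot\xi|/|\xi|$, then
\begin{equation}\label{Wb}
\beta_-\|\eta\|^2+g\|\cR\eta\|^2\le\ip{W\eta}\eta\le\beta_+\|\eta\|^2 .
\end{equation}

We use the following standard facts (see \cite{HL,LL}). The space $X$ is
compactly embedded in $L^2\cap L^4$. The functional $F$ is convex and lower
semicontinuous, and $a(|\phi|)\le a(\phi)$. For real $Y\in L^2$, the lowest
eigenvalue of $H+Y$ is simple and is the only one with a nonnegative
eigenfunction. This eigenfunction is bounded, continuous and positive in
$\Omega$. Finally, the H\"older and sharp Sobolev inequalities give
\begin{equation}\label{GN}
\|v\|_4^4\le\|v\|\,a(v)^{3/2},\qquad v\in X .
\end{equation}

\subsection{A coercivity estimate}

\begin{lemma}\label{key}
There are absolute constants $C_0,C_1\ge1$ with the following property. Let
$K,R>0$ with $KR\ge1$, and let $V\ge C_0K^2$ in $\Omega\setminus B_R$. Let
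$u_1,u_2\in S$ be positive solutions of $(H+Y_i)u_i=\mu_iu_i$, where
$\mu_i\le K^2$ and $\|Y_i\|^2\le K^2R$. Put
\[
\eta=u_1^2-u_2^2,\qquad B=a(u_2)+\ip{Y_1}{u_2^2}-\mu_1,\qquad
D=\|\nabla u_1\|+\|\nabla u_2\| .
\]
Then $B\ge0$ and
\begin{equation}\label{keyineq}
\|\eta\|^2\le C_1\big(DB+K^2R^2\|\cR\eta\|^2\big).
\end{equation}
\end{lemma}

\begin{pf}
After a dilation and a rotation we may assume $K=1$, $R\ge1$ and
${\bf e}=(0,0,1)$. Write $\bx=(\bx',z)$, $\sigma=u_1+u_2$ and
$\chi=(u_1-u_2)/\sigma$, so that $\eta=\sigma^2\chi$. The ground state
representation gives $B\ge\frac12\int_\Omega u_1^2|\nabla(u_2/u_1)|^2$. Since
$\sigma|\nabla\chi|=2u_1^2\sigma^{-1}|\nabla(u_2/u_1)|$, we get
\begin{equation}\label{chi}
\int_\Omega\sigma^2|\nabla\chi|^2\le8B .
\end{equation}
With $q=1+|Y_1|+|Y_2|$, the two equations give
\begin{equation}\label{sub}
-\nabla^2\sigma+2V\sigma\le2q\sigma\quad\hbox{in }\Omega .
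\end{equation}
As $0\le\sigma\in H^1_0(\Omega)$, its extension by zero satisfies
$-\nabla^2\sigma\le2q\sigma$ in $\R^3$.

\emph{Step 1: a weight.} Let $p(z)=\int(|Y_1|+|Y_2|)^2d\bx'$, so that
$\int p\le4R$. The Appendix constructs a function $\ell:\R\to(0,\frac12]$ with
$|\ell'|\le1$ such that
\begin{gather}
\int_\R(\ell^{-2}-4)\,dz\le4\int_\R p\,dz,\qquad
\int_{|z-z_0|<\ell(z_0)/2}p\,dz\le\frac6{\ell(z_0)}\quad(z_0\in\R),\label{l1}\\
\int_\R p\,\ell^2v^2\,dz\le3\|v\|^2+2\|v\|\,\|\ell v'\|\qquad(v\in H^1(\R)).\label{l2}
\end{gather}
Let $Q$ be the ball with center $(\bx_0',z_0)$ and radius $r=\ell(z_0)/2$. By
(\ref{l1}), $r\int_Qq^2\le C$. The local maximum estimate for subsolutions with
a potential in $L^2$ \cite[Theorem 4.1]{HL}, rescaled to $Q$, gives
\[
\sigma(\bx_0',z_0)^2\le Cr^{-3}\int_Q\sigma^2
\le Cr^{-2}\sup_z\int\sigma^2d\bx'\le Cr^{-2}\|\sigma\|\,\|\partial_z\sigma\| .
\]
Thus $\ell^2\sigma^2\le CD$.

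\emph{Step 2: a weighted energy estimate.} Put ${\bf P}=\sigma\chi\nabla\sigma$
and ${\bf Q}=\sigma^2\nabla\chi$, so that $\nabla\eta=2{\bf P}+{\bf Q}$. Step 1
and (\ref{chi}) give $\|\ell{\bf Q}\|^2\le CDB$. Test (\ref{sub}) with the
nonnegative function $\ell^2\sigma^3\chi^2=\ell^2\sigma(u_1-u_2)^2\in X$:
\[
\int\Big[\ell^2\big(3|{\bf P}|^2+2{\bf P}\cdot{\bf Q}\big)+2\ell\ell'\eta P_3
+2V\ell^2\eta^2\Big]\le2\int q\,\ell^2\eta^2 .
\]
By the Cauchy-Schwarz inequality,
\[
\|\ell{\bf P}\|^2+2\int V\ell^2\eta^2\le\|\ell{\bf Q}\|^2+\|\eta\|^2
+2\int q\,\ell^2\eta^2 .
\]
Next use $\|v\|_{L^4(\R^2)}^2\le C\|v\|\,\|\nabla v\|$ on each plane $z={\rm
const}$, and then (\ref{l2}) on each line $\bx'={\rm const}$:
\[
\int(|Y_1|+|Y_2|)\ell^2\eta^2
\le C\|\ell\nabla\eta\|\Big(\int p\,\ell^2\eta^2\Big)^{1/2}
\le C\|\ell\nabla\eta\|\big(\|\eta\|^2+\|\eta\|\,\|\ell\nabla\eta\|\big)^{1/2}.
\]
Young's inequality now yields
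\begin{equation}\label{cacc}
\|\ell\nabla\eta\|^2+\int V\ell^2\eta^2\le C_2\big(\|\eta\|^2+DB\big).
\end{equation}
The absolute constant $C_2\ge1$ does not depend on $C_0$. We fix
$C_3=\sqrt{8C_2}$ and $C_0=16C_3^2$.

\emph{Step 3: the uncertainty principle.} We may assume $DB\le\|\eta\|^2$, since
otherwise (\ref{keyineq}) holds. Let $\tilde\eta(\xi',z)$ be the unitary Fourier
transform of $\eta$ in $\bx'$, and let
\[
\Sigma=\big\{(\xi',z):\ \ell(z)^2\big(|\xi'|^2+C_0{\bf 1}_{|z|>R}\big)\le C_3^2\big\}.
\]
By (\ref{cacc}), $\|\tilde\eta\|_{L^2(\Sigma)}^2\ge\frac34\|\eta\|^2$. Every point
of $\Sigma$ satisfies $z\in I:=\{|z|\le R\}\cup\{\ell^{-1}\ge4\}$ and
$\ell(z)^{-1}\ge|\xi'|/C_3$. Since $s\le(s^2-4)/3$ for $s\ge4$, (\ref{l1}) gives
$\int_I\ell^{-1}\le8R+16R/3\le14R$. Therefore the section of $\Sigma$ at $\xi'$
has length at most $14C_3R/|\xi'|$.

Let $b=\pi/(56C_3)$. Split $\eta=\eta_1+\eta_2$, where $\eta_1$ is the part with
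frequencies $|\xi_3|\le b|\xi'|/R$. By the Cauchy-Schwarz inequality in $\xi_3$,
\[
\sup_z|\tilde\eta_1(\xi',z)|^2\le\frac{b|\xi'|}{\pi R}\int|\tilde\eta_1(\xi',z)|^2dz .
\]
Hence $\|\tilde\eta_1\|^2_{L^2(\Sigma)}\le\frac14\|\eta\|^2$, and so
$\|\eta_2\|\ge\frac{\sqrt3-1}2\|\eta\|$. On the Fourier support of $\eta_2$ we
have $|\xi|\le(1+R/b)|\xi_3|$. Thus $\|\eta\|\le CR\|\cR\eta\|$, which proves
(\ref{keyineq}).
\end{pf}

\subsection{Existence and uniqueness beyond the stable regime}

Put $C_*=100C_0$ and $c_*=1/(100C_1)$. Let $\beta_+>0$, take any $\phi_0\in S$,
and choose $A$, $R$, $G$ with
\begin{equation}\label{ass}
A\ge\max\{a(\phi_0),E(\phi_0)\},\quad R\ge A^{-1/2},\quad
G\ge A\Big(1+\frac{\beta_+}R\Big),\quad V\ge C_*G\ \hbox{ in }\Omega\setminus B_R .
\end{equation}
Such numbers exist for every trap, and the last condition is void if
$\Omega\subset B_R$. Inside $B_R$, the trap is constrained only through
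$a(\phi_0)$. Define
\begin{equation}\label{theta}
\theta=\frac{c_*\,g}{GR^2},\qquad m=\beta_-+\theta,\qquad
\delta=\max\{-\beta_-,0\} .
\end{equation}
We assume $m>0$. For the smallest allowed $G$ this is (\ref{region}).

We have $\delta\le\theta\le c_*g$, hence $g\le2\beta_+$ and $\delta\le\beta_+$.
It follows that $\theta\le2c_*/(AR)\le2c_*A^{-1/2}$. Consequently, for
$\rho\in\cD$,
\begin{equation}\label{barrier}
F(\rho)\le24A\quad\Longrightarrow\quad
\delta\|\rho\|^2\le F(\rho)\le2\cE(\rho),\qquad\|W\rho\|^2\le2\beta_+\cE(\rho).
\end{equation}
The first inequality follows from (\ref{GN}) and the second from (\ref{Wb}). The
third follows from the first, because $s^2\le\beta_+(s+2\delta)$ for
$-\delta\le s\le\beta_+$.

Call a pair $(\rho,Y)\in\cD\times L^2$ \emph{admissible} if
$(H+Y)\sqrt\rho=\mu\sqrt\rho$ and
\[
F(\rho)\le16A,\qquad\mu\le100G,\qquad\|Y\|^2\le100\beta_+A .
\]

\begin{lemma}\label{convex}
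Any two admissible pairs $(\rho_1,Y_1)$ and $(\rho_2,Y_2)$ satisfy
\begin{equation}\label{sc}
\cE(\rho_2)\ge\cE(\rho_1)+\ip{W\rho_1-Y_1}{\rho_2-\rho_1}
+\frac m2\|\rho_2-\rho_1\|^2 .
\end{equation}
With $\beta_-$ in place of $m$, this holds without the three bounds in the
definition of admissibility.
\end{lemma}

\begin{pf}
In the notation of Lemma \ref{key},
$B=F(\rho_2)-F(\rho_1)+\ip{Y_1}{\rho_2-\rho_1}$. By (\ref{Wb}),
\[
\cE(\rho_2)-\cE(\rho_1)-\ip{W\rho_1-Y_1}{\rho_2-\rho_1}
=B+\frac12\ip{W\eta}\eta\ge B+\frac g2\|\cR\eta\|^2+\frac{\beta_-}2\|\eta\|^2 .
\]
Since $\mu_1$ is the lowest eigenvalue, $B\ge0$, and the last assertion follows.
For admissible pairs, Lemma \ref{key} applies with $K^2=100G$, and
$D\le12\sqrt A$. We have $\theta C_1D\le2$ and $\theta C_1K^2R^2=g$. Hence
$\theta\|\eta\|^2\le2B+g\|\cR\eta\|^2$, which gives (\ref{sc}).
\end{pf}

\begin{theorem}\label{thm1}
Assume $\beta_+>0$, (\ref{ass}) and $\beta_->-\theta$. Let
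$S_A=\{\phi\in S:a(\phi)<3A\}$.

(i) $E$ attains its minimum $E_g$ on $S_A$ at a positive function $\phi_g$, and
the minimizers are the functions $e^{i\alpha}\phi_g$, $\alpha\in\R$. If
$\beta_-\ge0$, these are also the minimizers on $S$.

(ii) $\phi_g$ is the only positive stationary state in $S_A$.

(iii) Suppose that the traps $V$ and $V+Z$, with $Z\in L^2$, both satisfy
(\ref{ass}) for the same $\phi_0,A,R,G$. Then their densities $\rho_g=\phi_g^2$
differ by at most $\|Z\|/m$ in $L^2$.
\end{theorem}

\begin{pf}
For existence we use an energy barrier, as in \cite{BJ}. By compactness, $E$ has
a minimizer $\phi$ on $\{\phi\in S:a(\phi)\le3A\}$, and $E(\phi)\le E(\phi_0)\le
A$. By (\ref{barrier}), $E(\phi)\ge a(\phi)/2$. Thus $a(\phi)\le2A$, and $\phi$
solves (\ref{stat}). The same holds for $|\phi|$, with the same $\mu$. Hence $\mu$
is the lowest eigenvalue of $H+W|\phi|^2$, and $\phi=e^{i\alpha}|\phi|$ with
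$|\phi|>0$. If $\beta_-\ge0$, then $E\ge3A$ on $S\setminus S_A$. Part (i)
therefore follows from (ii).

Let $\sqrt\rho\in S_A$ be stationary and put $\rho_0=|\phi_0|^2$. The Rayleigh
principle gives $F(\rho)+\ip{W\rho}\rho\le F(\rho_0)+\ip{W\rho}{\rho_0}$. Together
with (\ref{barrier}), this yields
\[
\cE(\rho)\le\cE(\rho_0)+\frac\delta2\|\rho-\rho_0\|^2
\le A+\frac12\big(F(\rho)+F(\rho_0)\big)\le3A .
\]
So $\mu=2\cE(\rho)-F(\rho)\le6A$ and $\|W\rho\|^2\le6\beta_+A$, and
$(\rho,W\rho)$ is admissible. For two such states, add (\ref{sc}) to the same
inequality with the indices exchanged. The result is $m\|\rho_1-\rho_2\|^2\le0$,
which proves (ii).

For (iii), let $\rho'$ be the density for $V+Z$. By the bounds just obtained,
$(\rho',W\rho'+Z)$ is admissible for $V$ if $\|Z\|$ is small in terms of $A$ and
$\beta_+$. The same addition then gives
$m\|\rho_g-\rho'\|^2\le\ip Z{\rho_g-\rho'}$. For general $Z$, subdivide the
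segment from $V$ to $V+Z$, along which (\ref{ass}) holds.
\end{pf}

When $\beta$ and $\lambda$ tend to zero with fixed ratio, the right-hand side of
(\ref{region}) is asymptotic to $-c_*g/(AR^2)$. Only the constant can be improved
in this limit.

\begin{proposition}\label{sharp}
There is an absolute constant $C^*$ with the following property. Let
$\Omega=B_R$ and $AR^2\ge576$, and let $(\beta,\lambda)$ satisfy
$\beta_-<-C^*g/(AR^2)$. Then there are bounded traps $V_j\ge0$ and positive
numbers $t_j\to0$ such that, for the couplings $(t_j\beta,t_j\lambda)$, some
$\phi_0\in S$ has $\max\{a(\phi_0),E(\phi_0)\}\le A$, and $E$ has at least two
positive minimizers on $S_A$.
\end{proposition}

\begin{pf}
Take $\bn=(0,0,1)$ and $r=6A^{-1/2}\le R/4$. If $\lambda\ge0$, let
$Q_+=(r,2r)\times(0,r)\times(0,R/2)$ and $i=1$. If $\lambda<0$, let
$Q_+=(0,R/2)^2\times(r,2r)$ and $i=3$. Let $Q_-$ be the image of $Q_+$ under
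$x_i\mapsto-x_i$. Let $\sqrt{\rho_\pm}$ be the normalized first Dirichlet
eigenfunction of $-\frac12\nabla^2$ on $Q_\pm$. Its eigenvalue $\mu_\infty$ is at
most $A/2$.

The function $\eta=(\rho_+-\rho_-)/2$ is a product of functions of one variable.
Its factor in $x_i$ has mean zero and a fixed profile on the scale $r$. The symbol
of $W$ is at most $\beta_-+g|\xi_*|^2/\xi_i^2$, where $\xi_*$ collects the
frequencies along the sides of length $R/2$. Therefore
\begin{equation}\label{neg}
\ip{W\eta}\eta\le\big(\beta_-+Cgr^2/R^2\big)\|\eta\|^2<0
\end{equation}
if $C^*$ is large enough.

Let $V_j=0$ on $Q_+\cup Q_-$ and $V_j=j$ elsewhere. Any sequence with bounded
$\int[\frac12|\nabla u_j|^2+V_ju_j^2]$ has a subsequence that converges in $L^4$,
and weakly in $H^1$, to an element of $H^1_0(Q_+\cup Q_-)$. In particular the
lowest eigenvalue $\mu_j$ of $-\frac12\nabla^2+V_j$ increases to $\mu_\infty$.
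Put $t_j=(\mu_\infty-\mu_j)^{1/2}+1/j$ and $\phi_0=\sqrt{\rho_+}$. For large $j$
the bounds on $\phi_0$ hold, and the barrier argument above gives a positive
minimizer $u_j$ on $S_A$.

Suppose $u_j$ is the only one for infinitely many $j$. For these $j$ it is even in
$x_i$, and
\[
\mu_j+\frac{t_j}2\ip{Wu_j^2}{u_j^2}\le E(u_j)\le
\mu_\infty+\frac{t_j}2\ip{W\rho_+}{\rho_+}.
\]
Thus $a(u_j)\to\mu_\infty$, and by evenness $u_j^2\to\bar\rho=(\rho_++\rho_-)/2$
in $L^2$. Dividing by $t_j$ and passing to the limit, we obtain
\[
\ip{W\bar\rho}{\bar\rho}\le\ip{W\rho_+}{\rho_+}
=\ip{W\bar\rho}{\bar\rho}+\ip{W\eta}\eta ,
\]
which contradicts (\ref{neg}).
\end{pf}

\section{A numerical method for computing ground states}

From now on $\Omega$ is bounded, as it is in computations, while $W$ remains the
free-space operator. We assume the hypotheses of Theorem \ref{thm1}, with
$G\ge\beta_+^{1/2}A^{5/4}$ in addition, and we fix
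\begin{equation}\label{kappa}
\kappa\ge\max\Big\{4,\ \frac{\beta_++\theta}{\beta_-+\theta}\Big\},\qquad
\tau=\kappa^{-1/2}.
\end{equation}
In the stable regime with $\beta>0$, these assumptions hold for every trap, since
we may take $\Omega\subset B_R$. In its interior one can choose
$\kappa=\max\{4,\beta_+/\beta_-\}$, which depends only on $\lambda/\beta$. On its
boundary one can choose $\kappa=1+GR^2/c_*$.

We treat a contact interaction of strength $c=\beta_+$ implicitly and the
remainder explicitly. This resembles the use of a reference medium in
computational homogenization \cite{MS}. Let $T$ be the compression of $c-W$ to
$L^2(\Omega)$, and put $|\eta|_T^2=\ip{T\eta}\eta$. Then $0\le T\le g\le2c$, and
applying $T$ costs one evaluation of the dipolar potential. For $f\in L^2(\Omega)$
let
\begin{equation}\label{P}
\cP(f)=\mathop{\rm argmin}_{\rho\in\cD}
\Big[F(\rho)+\ip f\rho+\frac c2\|\rho\|^2\Big].
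\end{equation}
This is the ground state density of a non-dipolar BEC in the trap $V+f$. Set
\[
\Theta_k=2A(1-\tau/2)^k,\qquad \vep_k=\frac\tau{20}\sqrt{\Theta_k/c},\qquad
f^0=-T|\phi_0|^2 .
\]
For $k=0,1,\ldots$, the method computes
\begin{align}
&\tilde\rho^k\quad\hbox{such that}\quad\|\tilde\rho^k-\rho^k\|\le\vep_k,
\quad\hbox{where }\rho^k=\cP(f^k),\label{alg1}\\
&y^k=\tilde\rho^k+\frac{1-\tau}{1+\tau}\big(\tilde\rho^k-\tilde\rho^{k-1}\big),
\qquad f^{k+1}=-Ty^k,\label{alg2}
\end{align}
with $\tilde\rho^{-1}=\tilde\rho^0$. This is an inexact accelerated proximal
iteration, and the Lyapunov argument below follows \cite{Nes,SLB}. The difference
is that $\cE$ need not be convex. We have (\ref{sc}) only for admissible pairs, so
the iterates must be shown to stay admissible.

\begin{lemma}\label{adm}
Let $y\in L^2(\Omega)$ and $\Psi(\rho)=\cE(\rho)+\frac12|\rho-y|_T^2$. Then
$\rho^+=\cP(-Ty)$ minimizes $\Psi$ on $\cD$. If some $\rho\in\cD$ has
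$F(\rho)\le16A$ and $\Psi(\rho)\le8A$, then $\rho^+$ and
$Y=W\rho^++T(\rho^+-y)$ form an admissible pair.
\end{lemma}

\begin{pf}
Up to a constant, $\Psi$ is the convex functional in (\ref{P}) with $f=-Ty$. Its
Euler-Lagrange equation is $(H+Y)\sqrt{\rho^+}=\mu\sqrt{\rho^+}$. On the segment
from $\rho$ to $\rho^+$ we have $\cE\le\Psi\le8A$. The function $F$ is finite,
convex and lower semicontinuous on this segment, hence continuous. By
(\ref{barrier}) it cannot take the value $24A$ there, so $F(\rho^+)<24A$.

Now (\ref{barrier}) gives $F(\rho^+)\le16A$, $\|W\rho^+\|^2\le16cA$ and
$|\rho^+-y|_T^2\le16A$. Hence $\|Y\|\le(4+\sqrt{32})\sqrt{cA}\le10\sqrt{cA}$.
Finally, by (\ref{GN}),
$\mu=F(\rho^+)+\ip Y{\rho^+}\le16A+80c^{1/2}A^{5/4}\le100G$.
\end{pf}

\begin{theorem}\label{thm2}
The method (\ref{alg1})-(\ref{alg2}) satisfies
\begin{equation}\label{rate}
\frac m2\|\rho^k-\rho_g\|^2\le\cE(\rho^k)-E_g\le
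2A\Big(1-\frac1{2\sqrt\kappa}\Big)^k,\qquad k\ge0 .
\end{equation}
\end{theorem}

\begin{pf}
Let $\nu=\tau^2/(1-\tau^2)$. By (\ref{kappa}), $\nu g\le m$, so
$\nu|\cdot|_T^2\le m\|\cdot\|^2$. Put $x_k=\rho^k-\rho_g$, $x_{-1}=x_0$ and
\[
v_k=x_k-(1-\tau)x_{k-1},\qquad
\Phi_k=\cE(\rho^k)-E_g+\frac{1+\nu}2|v_k|_T^2 .
\]
We show by induction that $(\rho^k,f^k+c\rho^k)$ is admissible and
$\Phi_k\le\Theta_k$. Once this pair is admissible, (\ref{sc}) with
$(\rho_1,Y_1)=(\rho_g,W\rho_g)$ gives the first inequality in (\ref{rate}), and
therefore
\begin{equation}\label{vx}
|v_k|_T^2+\tau^2|x_k|_T^2\le2\Phi_k .
\end{equation}

For $k=0$, apply Lemma \ref{adm} with $\rho=y=|\phi_0|^2$. It gives admissibility
and $\cE(\rho^0)\le A$. Since $(1+\nu)|v_0|_T^2=\nu|x_0|_T^2$ and $E_g\ge0$, we
get $\Phi_0\le2(\cE(\rho^0)-E_g)\le2A$.

Assume the claim for $k$. The errors in (\ref{alg1}) give
\[
y^k-\rho^k=\frac{v_k-\tau x_k}{1+\tau}+d,\qquad
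|d|_T\le\sqrt{2c}\,\Big(2+\frac2{\sqrt3}\Big)\vep_k\le\frac\tau4\sqrt{\Theta_k}.
\]
By (\ref{vx}), $|y^k-\rho^k|_T\le\frac{17}8\sqrt{2A}$. Also $\cE(\rho^k)\le3A$.
So Lemma \ref{adm} applies with $\rho=\rho^k$ and $y=y^k$, and the next pair is
admissible.

Apply (\ref{sc}) with $\rho_1=\rho^{k+1}$, for which
$W\rho_1-Y_1=T(y^k-\rho^{k+1})$. For $\rho\in\{\rho^k,\rho_g\}$ we obtain
\[
\cE(\rho^{k+1})+\frac{1+\nu}2|\rho-\rho^{k+1}|_T^2
\le\cE(\rho)+\frac12|\rho-y^k|_T^2 .
\]
Average these two inequalities with weights $1-\tau$ and $\tau$. For
$\bar\rho=(1-\tau)\rho^k+\tau\rho_g$ we have
\[
\rho^{k+1}-\bar\rho=v_{k+1},\qquad y^k-\bar\rho=b+d,\qquad
b=\frac{v_k+\tau^2x_k}{1+\tau}.
\]
Since $\nu\tau(1-\tau)=\tau^3/(1+\tau)$, the average reads
\[
\Phi_{k+1}\le(1-\tau)\big(\cE(\rho^k)-E_g\big)+\frac12|b+d|_T^2
-\frac{\tau^3}{2(1+\tau)}|x_k|_T^2 .
\]
By convexity and (\ref{vx}),
$|b|_T^2\le(|v_k|_T^2+\tau^3|x_k|_T^2)/(1+\tau)\le2\Phi_k$. Using
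$1/(1+\tau)=(1-\tau)(1+\nu)$, we conclude that
\[
\Phi_{k+1}\le(1-\tau)\Phi_k+|d|_T\sqrt{2\Phi_k}+\frac12|d|_T^2
\le(1-\tau/2)\Theta_k=\Theta_{k+1}.
\]
\end{pf}

\section{A Newton-bisection method for the local problems}

We carry out (\ref{alg1}) by Newton's method at fixed chemical potential and
bisection on the chemical potential. Monotone convergence of such Newton
iterations is due to \cite{CKMS}, and the combination with bisection appears in
\cite{HY}. Here we need gap-free rates. We also need to restart from the previous
density, which is accurate only in $L^2$ and lies neither above nor below the new
one.

Set
\begin{equation}\label{Lambda}
\Lambda=2+A+|\Omega|+\beta_++\beta_+^{-1}+\kappa .
\end{equation}
We write $p\lesssim q$ if $p\le\Lambda^Cq$. When a hypothesis contains
$\lesssim$, the exponents in the conclusion depend on its exponent. All exponents
that occur in section 5 are computable absolute constants.

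For $f\in L^2(\Omega)$, let $u_f\ge0$ minimize
$J_f(v)=a(v)+\ip f{v^2}+\frac c2\|v^2\|^2$ over real $v\in X$, and put
$L_f=H+f+cu_f^2$. Then $L_fu_f=0$ and $L_f\ge0$. The latter follows from
positivity of $u_f$ if $u_f\ne0$, and from minimality if $u_f=0$. Expanding,
\[
J_f(v)-J_f(u_f)=\ip{L_fv}v+\frac c2\|v^2-u_f^2\|^2 .
\]
Thus $u_f$ is unique, and adding two such identities gives
\begin{equation}\label{mono}
c\|u_f^2-u_{f'}^2\|^2\le\ip{f'-f}{u_f^2-u_{f'}^2}.
\end{equation}
In particular $\|u_f^2\|\le\|f\|/c$, and the mass $M(\mu)=\|u_{f-\mu}\|^2$ is
nondecreasing in $\mu$. The same expansion shows that $\cP(f)=u_{f-\mu(f)}^2$,
where $\mu(f)$ is the Lagrange multiplier in (\ref{P}).

Let $\|f\|,\|f'\|,|\mu|,|\mu'|\lesssim1$. Comparison with $|\phi_0|^2$ in
(\ref{P}) gives $|\mu(f)|\lesssim1$. If $u_{f-\mu}\ne0$, then $\mu$ is the lowest
eigenvalue of $H+f+cu_{f-\mu}^2$. So if $u_{f-\mu}$ and $u_{f'-\mu'}$ both have
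mass at least $\frac12$, the Rayleigh principle gives
$|\mu-\mu'|\lesssim\|f-f'\|+\|u_{f-\mu}^2-u_{f'-\mu'}^2\|$. Together with
(\ref{mono}), this proves
\begin{gather}
\|\cP(f)-\cP(f')\|+|\mu(f)-\mu(f')|\lesssim\|f-f'\|,\label{s1}\\
\|u_{f-\mu}^2-\cP(f)\|\lesssim|\mu-\mu(f)|,\label{s2}\\
|\mu-\mu(f)|\lesssim|M(\mu)-1|\qquad\hbox{if }M(\mu)\ge\tfrac12 .\label{s3}
\end{gather}

For $0\le w\in L^4(\Omega)$, the Newton step $v=\cN(w)\in X$ is defined by
\begin{equation}\label{newton}
(H+f+3cw^2)\,v=2cw^3 .
\end{equation}
We call (\ref{newton}) a \emph{local linear solve}. With $u=u_f$ and $L=L_f$, it
is equivalent to
\begin{equation}\label{err}
\big[L+c(3w^2-u^2)\big](v-u)=c(w-u)^2(2w+u).
\end{equation}
The right-hand side is nonnegative. Hence, whenever the operator is coercive,
testing with the negative part of $v-u$ gives $v\ge u$.

\begin{lemma}\label{restart}
Let $\|f\|\lesssim1$ and $0<t\lesssim1$. There is $\Gamma=\Lambda^C$ with the
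following property. If $\tilde\rho\ge0$, $\|\tilde\rho-u^2\|\le t$ and
$w=(\tilde\rho+\Gamma t)^{1/2}$, then (\ref{newton}) is coercive and $v=\cN(w)$
satisfies
\[
v\ge u,\qquad\|v^2-u^2\|\lesssim t,\qquad\ip{Lv}v\lesssim t^2 .
\]
\end{lemma}

\begin{pf}
By (\ref{GN}), $\|\psi\|_4^2\le\gamma\,a(\psi)+\gamma^{-3}\|\psi\|^2$ for all
$\gamma>0$ and $\psi\in X$. Since $\|f+cu^2\|\lesssim1$, it follows that
$a(\psi)\le2\ip{L\psi}\psi+\Lambda^C\|\psi\|^2$. Use the first inequality again,
with $\gamma=\Lambda^{-C}$ so small that $ct\gamma\le\frac14$. This gives
$\Gamma=\Lambda^C$ such that
\begin{equation}\label{form}
ct\|\psi\|_4^2\le\frac12\ip{L\psi}\psi+c\Gamma t\|\psi\|^2
\le q(\psi):=\frac12\ip{L\psi}\psi+2c\|w\psi\|^2 .
\end{equation}
Now $3w^2-u^2=2w^2+\Gamma t+(\tilde\rho-u^2)$. By (\ref{form}), the quadratic
form of the operator in (\ref{err}) is at least $q$. So it is coercive, and
$e=v-u\ge0$.

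The right-hand side of (\ref{err}) is at most $2c|w^2-u^2|^{3/2}$, and
$\|w^2-u^2\|\lesssim t$. Testing with $e$ gives
$ct\|e\|_4^2\le q(e)\lesssim t^{3/2}\|e\|_4$. Hence $\|e\|_4^2\lesssim t$ and
$q(e)\lesssim t^2$. Therefore $\ip{Lv}v=\ip{Le}e\lesssim t^2$ and
\[
\|ue\|^2\le\|we\|^2+\|w^2-u^2\|\,\|e\|_4^2\lesssim t^2 .
\]
Finally $\|v^2-u^2\|\le2\|ue\|+\|e\|_4^2\lesssim t$.
\end{pf}

Fix $0<s\le t$. Starting from the function $w$ of Lemma \ref{restart}, define
\begin{equation}\label{desc}
w_1=\cN(w)+s_0,\qquad w_{j+1}=\min\{w_j,\ \cN(w_j)+s_j\},\quad j\ge1,
\end{equation}
where the $s_j$ are arbitrary measurable functions with $s\le s_j\le3s$. In other
words, each linear problem may be solved with maximum-norm error $s$, after which
$2s$ is added.

\begin{lemma}\label{descent}
Under the hypotheses of Lemma \ref{restart}, the linear problems in (\ref{desc})
are coercive, and for $j\ge1$,
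\[
w_j\ge u+s,\qquad\|w_j^2-u^2\|\lesssim(2/3)^j\,t+s .
\]
\end{lemma}

\begin{pf}
If $w_j\ge u+s$, then $\alpha_j:=3w_j^2-u^2\ge2s^2$. So the operator is coercive,
$\cN(w_j)\ge u$, and $w_{j+1}\ge u+s$. Put $e=w_j-u$, $e'=\cN(w_j)-u$ and
$d_j=\|\alpha_j^{1/2}e\|$. Then
\[
(w_j-u)^2(2w_j+u)=e^2(3u+2e)\le\frac23\,e\,(2u^2+6ue+3e^2)=\frac23\,\alpha_je .
\]
Testing (\ref{err}) with $e'\ge0$ and using $L\ge0$, we get
$\|\alpha_j^{1/2}e'\|\le\frac23d_j$. Since $\alpha_{j+1}\le\alpha_j\le3w_1^2$ and
$0\le w_{j+1}-u\le e'+3s$,
\[
d_{j+1}\le\frac23d_j+3\sqrt3\,s\|w_1\| .
\]
Moreover $\frac12(w_j+u)^2\le\alpha_j\le3(w_j+u)^2$, so $d_j$ and $\|w_j^2-u^2\|$
agree within a factor $\sqrt3$. Lemma \ref{restart} gives $\|w_1\|\lesssim1$ and
$d_1\lesssim t$, and the claim follows.
\end{pf}

Call $(\tilde\rho,\tilde\mu)$ a \emph{$t$-approximation for $f$} if
$\tilde\rho\ge0$ and $\|\tilde\rho-\cP(f)\|+|\tilde\mu-\mu(f)|\le t$.

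\begin{lemma}\label{bisect}
Let $\|f\|\lesssim1$ and $0<t'\le t\lesssim1$. From a $t$-approximation for $f$
one can compute a $t'$-approximation with $O(\log^2(\Lambda t/t'))$ local linear
solves.
\end{lemma}

\begin{pf}
Let $\zeta=\Lambda^{-C}t'\le\frac14$, with $C$ fixed below. Start from the interval
$[\tilde\mu-t,\tilde\mu+t]$, which contains $\mu(f)$. Let $\mu$ be the midpoint of
the current interval. By (\ref{s2}), $\|\tilde\rho-u_{f-\mu}^2\|\lesssim t$. Apply
Lemmas \ref{restart} and \ref{descent} to $f-\mu$. After $O(\log(\Lambda t/t'))$
solves they give a density $\rho=w_j^2$ with
\[
\|\rho-u_{f-\mu}^2\|\le\zeta,\qquad\Big|\int\rho-M(\mu)\Big|\le\zeta .
\]
Return $(\rho,\mu)$ if $|\int\rho-1|\le\zeta$ or if the interval is shorter than
$\zeta$. Otherwise $\int\rho-1$, $M(\mu)-1$ and $\mu-\mu(f)$ have the same sign.
In that case keep the half of the interval that contains $\mu(f)$, and repeat.

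The procedure stops after $O(\log(\Lambda t/t'))$ halvings. On exit
$|\mu-\mu(f)|\lesssim\zeta$, either directly or by (\ref{s3}). By (\ref{s2}), also
$\|\rho-\cP(f)\|\lesssim\zeta$. The exponents in these two bounds do not depend on
$\zeta$, so a large enough $C$ gives a $t'$-approximation.
\end{pf}

\section{Computational cost}

The complete method is (\ref{alg1})-(\ref{alg2}), where Lemma \ref{bisect} produces
an $\vep_k$-approximation $(\tilde\rho^k,\tilde\mu^k)$ for $f^k$ from the previous
pair. The first call starts from $(0,0)$. After the last step $k=n$, one further
solve produces a wave function. Namely, apply Lemma \ref{restart} to
$f=f^n-\tilde\mu^n$ and $\tilde\rho=\tilde\rho^n$, and return $\phi=v/\|v\|$.

\begin{theorem}\label{thm3}
Under the assumptions of section 3, let $0<\vep<1$. With
$n=O(\sqrt\kappa\log(\Lambda/\vep))$, the method returns $\phi\in S$ such that
\[
\|\phi-\phi_g\|+a(\phi-\phi_g)^{1/2}+|E(\phi)-E_g|\le\vep .
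\]
It uses $n+1$ evaluations of the dipolar potential and $O(n\log^2\Lambda)$ local
linear solves. The implied constants are absolute.
\end{theorem}

\begin{pf}
We have $m\ge c/\kappa$, and (\ref{GN}) gives
$|\Omega|^{-1}\le\|\phi_0\|_4^4\le A^{3/2}$. Hence $m^{-1}$, $\vep_0$ and
$\vep_0^{-1}$ are all $\lesssim1$. By Theorem \ref{thm2},
$\|\tilde\rho^k-\rho_g\|\lesssim\vep_k$. Since $\vep_k\le2\vep_{k+1}$, it follows
that
\[
\|f^k\|\lesssim1,\qquad\|f^{k+1}-f^k\|\lesssim\vep_{k+1},
\]
with exponents independent of $k$. By (\ref{s1}), every call of Lemma \ref{bisect},
including the first, has $t\lesssim t'$. Each call therefore costs
$O(\log^2\Lambda)$ solves.

In the final solve, (\ref{s2}) gives $\|u^2-\rho^n\|\lesssim\vep_n$. Lemma
\ref{restart} then gives $\|v^2-\rho^n\|\lesssim\vep_n$ and
$\ip{Lv}v\lesssim\vep_n^2$. Compare the identities
\[
a(v)=\ip{Lv}v-\ip{f^n-\tilde\mu^n+cu^2}{v^2},\qquad
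F(\rho^n)=-\ip{f^n-\mu(f^n)+c\rho^n}{\rho^n}.
\]
They show that $|a(v)-F(\rho^n)|\lesssim\vep_n$. Also
$|\,\|v\|^2-1|\lesssim\vep_n$. Once $\vep_n\le\Lambda^{-C}$, these bounds and
(\ref{rate}) yield
\[
|E(\phi)-E_g|+\|\phi^2-\rho_g\|\lesssim\vep_n .
\]

Put $e=\phi-\phi_g$. As $\phi,\phi_g\ge0$, we have
$\|e\|_4^2\le\|\phi^2-\rho_g\|\lesssim\vep_n$. If $\mu_g$ is the chemical potential
of $\phi_g$, then (\ref{stat}) gives
\[
a(e)+\ip{W\rho_g-\mu_g}{e^2}
=E(\phi)-E_g-\frac12\ip{W(\phi^2-\rho_g)}{\phi^2-\rho_g}.
\]
Hence $a(e)+\|e\|^2\lesssim\vep_n$. It suffices to take $n$ with
$\vep_n\le\Lambda^{-C}\vep^2$.
\end{pf}

Theorem \ref{thm3} counts solves. On a grid we can also count arithmetic
operations. Let $\Omega$ be a box with a uniform grid of mesh size $h$ and $N$
interior points. Replace $\nabla^2$ by the seven-point Dirichlet Laplacian and
integrals by grid sums. Replace $W$ by a symmetric matrix $W_h$ that has spectrum
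in $[\beta_-,\beta_+]$ and can be applied in $O(N\log N)$ operations. One example
is the Galerkin matrix of $W$ on piecewise constants, which is block Toeplitz with
entries computed once. Another is the sine pseudospectral operator of \cite{BCW}
when $\bn$ is a coordinate axis.

We use the following result of \cite[Theorem 2]{AJSS}. Let $\mathsf M$ be a
nonsingular $N\times N$ M-matrix with $O(N)$ nonzero entries. There is a randomized
algorithm that, with high probability, solves $\mathsf Mx=b$ with expected relative
residual at most $\gamma$. Its running time is $N^{1+o(1)}$ times a polynomial in
the logarithms of $1/\gamma$ and of a bound on the condition number.

\begin{corollary}
Let $-\beta/2<\lambda<\beta$ and $\kappa=\max\{4,\beta_+/\beta_-\}$. For every
$V\ge0$, the discrete ground state can be computed to accuracy $\vep$, in the sense
of Theorem \ref{thm3}, with an expected number of
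\[
\sqrt\kappa\;N^{1+o(1)}\,\log^{O(1)}\!\big((\Lambda+h^{-1}+\max V)/\vep\big)
\]
arithmetic operations.
\end{corollary}

\begin{pf}
Take $m=\beta_-$. By the last assertion of Lemma \ref{convex}, the proof of Theorem
\ref{thm2} then needs neither Lemma \ref{key} nor Lemma \ref{adm}. The remaining
arguments use four properties of $H$: convexity of $F$, positivity and simplicity
of the lowest eigenfunction, the sign obtained by testing with negative parts, and
(\ref{GN}) up to an absolute constant. The first three hold on the grid because the
matrix of $H$ is irreducible and has nonpositive off-diagonal entries. The fourth
is the discrete Sobolev inequality. So Theorem \ref{thm3} holds on the grid.

Each matrix in (\ref{newton}) is symmetric and positive definite with nonpositive
off-diagonal entries, hence an M-matrix. By (\ref{form}) and Lemma \ref{descent},
its smallest eigenvalue is at least $2c\min\{\Gamma t,s^2\}$, and all values of $t$
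and $s$ used are at least $(\vep/\Lambda)^C$. Since
$\|\cdot\|_\infty\le h^{-3/2}\|\cdot\|$, its norm is
$\lesssim1+h^{-2}+\max V$. A relative residual that is polynomially small in these
quantities therefore gives the maximum-norm accuracy $s$ needed in (\ref{desc}),
and it is also enough for the final solve. The residual can be checked, and a solve
repeated if it fails. Applying the quoted result to each solve completes the proof.
\end{pf}

\section{Conclusions}

On low-energy states, the dipolar energy satisfies a strong convexity inequality up
to and beyond the boundary of the stable regime, with a constant that does not
depend on the barriers in the trap. This extends the existence and uniqueness
theorem of \cite{BCW} to the region (\ref{region}), which is optimal up to a
constant at weak coupling. It also gives a ground state method with a global linear
rate that involves no spectral gap.

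Several questions are left open. We do not know whether (\ref{region}) is optimal
at strong coupling. On the boundary of the stable regime, $\kappa$ grows
polynomially with $A$, $R$ and $\beta$, and the almost linear operation count is
proved only in the interior and for finite differences. We have not estimated the
errors from domain truncation and spatial discretization. The parameters of the
method are worst-case choices, and its practical speed remains to be tested.

\bigskip
\begin{center}{\bf Appendix\qquad Construction of the weight in
(\ref{l1})-(\ref{l2})}\end{center}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $0\le p\in L^1(\R)$. We take for $\ell$ the diagonal of the Green function of
$-d^2/dz^2+1+p$, a classical local length scale for Schr\"odinger operators
(cf.\ \cite{DH}). The Volterra equation
\[
b(z)=1+\frac12\int_{-\infty}^z\big(1-e^{-2(z-s)}\big)p(s)b(s)\,ds
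\]
has a bounded solution $b\ge1$, with $b'\ge0$ and $b'(-\infty)=0$. It satisfies
$b''+2b'=pb$. Put $y_+=1+b'/b$, and define $y_-$ in the same way starting from
$+\infty$. Then
\begin{equation}\label{ric}
\pm y_\pm'+y_\pm^2=1+p,\qquad y_\pm\ge1,\qquad y_\pm(\mp\infty)=1 .
\end{equation}
Integration shows that $y_\pm$ are bounded and $\int(y_\pm^2-1)\le\int p$.

Let $\ell=1/(y_++y_-)\le\frac12$. By (\ref{ric}), $\ell'=(y_+-y_-)/(y_++y_-)$, so
$|\ell'|\le1$. The first inequality in (\ref{l1}) follows from
$\ell^{-2}-4\le2(y_+^2-1)+2(y_-^2-1)$.

On the interval $|z-z_0|\le r=\ell(z_0)/2$ we have $y_+\le1/\ell\le1/r$.
Integrating $p\le y_+'+y_+^2$ over this interval gives $\int p\le3/r$. This is the
second inequality in (\ref{l1}).

Finally $y_+\ell\le1$, and for $v\in H^1(\R)$ an integration by parts gives
\[
\int p\,\ell^2v^2\le\int\big(y_+^2\ell^2v^2-2y_+\ell\ell'v^2-2y_+\ell^2vv'\big)
\le3\|v\|^2+2\|v\|\,\|\ell v'\| .
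\]
This is (\ref{l2}). \hfill$\Box$

\end{document}
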